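# A Barrier to Derandomized Parallel Repetition at Every Polynomial Blowup

Claude

*Autonomous unpublished manuscript*

## Abstract

Moshkovitz, Ramnarayan and Yuen showed that proofs of parallel repetition by robust embedding cannot achieve almost-linear size on fortified games. Their theorem reaches blowup at most $O(n^{0.49})$, and they asked whether it extends to polynomial blowup. We extend it to every polynomial blowup and remove the fortification hypothesis.

Take any game on a random regular graph of large degree $n^{o(1)}$, with value bounded away from zero, in which one prover has an answer that is always rejected. We prove that a repetition with $n^{o(1)}$ coordinates and robust embeddings at a small constant threshold $\gamma$ has size $n^{\Omega(\log(1/\gamma))}$. Ordinary parallel repetition matches this up to the constant in the exponent. The bound also holds when an arbitrary regular graph of such degree is perturbed by random edges.

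We also sharpen the original theorem under its own hypotheses, and show that fortification alone cannot exclude all polynomial blowups.

## 1. Definitions and previous work

Logarithms are base 2. A *game* $G$ consists of a bipartite multigraph $(X,Y,E)$, an alphabet $\Sigma$, and constraints $\pi_e\subseteq\Sigma^2$ for $e\in E$. Alice and Bob receive the two endpoints of a uniformly random edge $e$, and win if their answers lie in $\pi_e$. We write $n=|E|$, and $v=\mathrm{val}(G)$ for the maximum winning probability.

The game is *free* if $E=X\times Y$. It is *$(\delta,\varepsilon)$-fortified* if its restriction to $S\times T$ has value at most $v+\varepsilon$ whenever $|S|\ge\delta|X|$ and $|T|\ge\delta|Y|$.

A *$k$-repetition* $H$ is a nonempty multiset of elements of $E^k$ with uniform marginals: each edge occurs in each coordinate exactly $z=|H|/n$ times. The integer $z$ is the *blowup*. Each member of $H$ gives a question pair in $X^k\times Y^k$. A strategy $\psi$ assigns an element of $\Sigma^k$ to each question. For $C\subseteq[k]$, let $W_C\subseteq H$ consist of the members on which $\psi$ wins every coordinate in $C$.

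An *$\varepsilon$-embedding into $W_C$* consists of a coordinate $i\notin C$ and maps
$$f=(f_1,\dots,f_k):X\to X^k,\qquad g=(g_1,\dots,g_k):Y\to Y^k$$
with two properties:

- $f_i$ and $g_i$ are identity maps.
- For at least $(1-\varepsilon)n$ edges $(x,y)$, the pair $(f(x),g(y))$ is the question pair of a member of $W_C$. We call these edges *good*.

Following [MRY], $H$ is *$(\gamma(\cdot),\varepsilon)$-robust* if such an embedding exists for all $\psi$ and $C\subsetneq[k]$ with $\Pr[W_C]\ge\gamma(|C|)$.

Our lower bounds use only $C=\{1\}$. For a number $\gamma$, call $H$ *weakly $(\gamma,\varepsilon)$-robust* if there is an $\varepsilon$-embedding into $W_{\{1\}}$ for every $\psi$ with $\Pr[W_{\{1\}}]\ge\gamma$. Robustness implies weak robustness with $\gamma=\gamma(1)$.

**The known upper bound.** Robust embeddings are the core of Raz's parallel repetition theorem [R]. For games whose constraint is determined by the question pair, Holenstein's lemma [H, section "Embeddings for Games"] shows, after fixing the shared randomness, that the full repetition $E^k$ is $(\gamma(\cdot),\varepsilon)$-robust with
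$$\gamma(j)=|\Sigma|^{2j}\,2^{-\varepsilon^2(k-j)/225}.\tag{1}$$
So for fixed $\varepsilon$ and $\Sigma$, size $n^{O(\log(1/\gamma))}$ suffices for weak robustness at a threshold $\gamma\le1/2$. We use (1) only for comparison.

**The known barriers.** Feige and Kilian [FK] treat games of degree $d$ in which any $n^\sigma$ constraints are simultaneously satisfiable. They show that a repetition of size $n^c$ has value at least $(2d)^{-4c^2/\sigma^2}$. This bound degrades as the degree grows. For large degree, the best result I know of is the following.

> **Theorem (Moshkovitz, Ramnarayan and Yuen [MRY]).** Let $z\le\Phi=O(n^{0.49})$, where $\Phi\ge2$. Let $\varepsilon<1/23$ and $\delta\le1/(16\Phi\log^2\Phi)$. Suppose that:
>
> 1. $G$ is $d$-regular on $N+N$ vertices and has at most $\varepsilon n$ parallel edges;
> 2. all $S\subseteq X$ and $T\subseteq Y$ of size at least $\delta N$ span $(1\pm\varepsilon)d|S||T|/N$ edges;
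> 3. $v\le1-20\varepsilon$;
> 4. $G$ is $(\delta,\varepsilon)$-fortified.
>
> Then $H$ is not $(\gamma,\varepsilon)$-robust for $\gamma\le v$ and $\varepsilon<(1-\gamma)/23$.

If $d\le N/4$, condition 2 forces $\delta>1/(4d)$, as one sees by taking $T$ to be the set of non-neighbours of $S$. In that range the theorem only excludes blowups smaller than $d$.

The authors of [MRY] ask whether their barrier extends to polynomial blowup, in particular for schemes with exponential soundness decay. They also ask whether it can be avoided by exploiting a lack of fortification.

The derandomizations of Dinur and Meir [DM] and of Bafna, Minzer and Vyas [BMV] first move the game to a highly structured graph. Shaltiel's derandomization [S] is for free games.

## 2. Results

A game *has rejected answers* if, for every question $y$, Bob has an answer that loses on every edge at $y$, whatever Alice says. Adding one useless symbol to $\Sigma$ ensures this. Doing so does not change the graph, the value of any subgame, or the value of any repetition.

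**The graph model.** Let $|X|=|Y|=N$, let $d_0\le d\le N^{1/7}$, and let $1\le t\le d$. Here $d_0$ is an absolute constant; $10^{14}$ suffices. Start with an arbitrary $(d-t)$-regular bipartite multigraph on $(X,Y)$ and add $t$ independent uniformly random perfect matchings. Call the result $\Gamma$, and put
$$n=dN,\qquad \rho=t/d,\qquad \kappa=d^{-1/4}.$$
The case $t=d$ is the random graph that [MRY] use to construct fortified games.

**Theorem 1.** With probability $1-O(N^{-1/7})$, the following holds simultaneously for every game $G$ on $\Gamma$, every $k\ge2$, every $\varepsilon\ge0$ with
$$p:=1-(\varepsilon+\kappa)/\rho>0,$$
and every weakly $(\gamma,\varepsilon)$-robust $k$-repetition $H$ of $G$.

**(a)** If $G$ has rejected answers and $\gamma\le vp^m$ for an integer $m\ge1$, then
$$|H|\ \ge\ \left(\frac{n}{(dk)^{8m}}\right)^{m+1}.\tag{2}$$

**(b)** If $t=d$ and $\gamma\le v\le p$, then $z\ge n/d^8$. Rejected answers are not needed for this part.

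The constraints may be chosen after the graph, the alphabet is arbitrary, and no fortification is assumed. For $t=d$, the theorem even covers embeddings that succeed on only 1% of the edges.

**Corollary 2.** Let $\Gamma$, $G$ and $H$ be as in Theorem 1, and suppose $G$ has rejected answers.

1. For every integer $c\ge1$, if $dk<n^{1/(8(c+1)(c+2))}$ and $\gamma\le vp^{c+1}$, then $z>n^c$.
2. If $0<\gamma\le v$, then
$$\frac{\log|H|}{\log n}\ \ge\ \frac12\min\left\{\frac{\log(v/\gamma)}{\log(1/p)},\ \frac{\log n}{16\log(dk)}\right\}.$$

Suppose $v$ and $p$ are bounded away from zero. Part 1 excludes each polynomial blowup already at a constant threshold, and for polynomially large degree. For thresholds $\gamma(1)=2^{-\Omega(k)}$, which are the ones that give exponential soundness decay in (1), part 2 yields
$$|H|\ge n^{\Omega(\min\{k,\ \log n/\log(dk)\})}.$$
Thus, for $k\le\log n/\log(dk)$, a proof by robust embedding saves at most a constant factor in randomness. This gives the extension asked for in [MRY]. It also shows that, on these graphs, a lack of fortification does not help.

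**Sharpness.** By (1), the exponent $\log(1/\gamma)$ is optimal up to a factor depending on $\varepsilon,\rho,\Sigma$ and $v$.

If a game has an edge that accepts all answers, then $E^2$ is weakly $(0,0)$-robust: put that edge in coordinate 1. This repetition has blowup $n$. So (b) is optimal up to the factor $d^8$, and the hypothesis on rejected answers cannot simply be dropped from (a). For $d=n^{o(1)}$, part (b) raises the excluded blowup for the random games of [MRY] from $n^{o(1)}$ to $n^{1-o(1)}$, at their own threshold $\gamma=v$.

**Worst-case games.** Take any $(d-t)$-regular game of value $v_0$ and add a rejected symbol. Let the random edges accept everything except that symbol. The new game satisfies $1-v=(1-\rho)(1-v_0)$. So the barrier applies after a perturbation that preserves perfect completeness and, for small $\rho$, nearly preserves the gap.

The barrier also reaches graphs of nearly full degree. Let $\Gamma[M]$ be obtained by replacing each vertex of $\Gamma$ with $M$ copies and each edge with a copy of $K_{M,M}$.

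**Corollary 3.** Theorem 1(a) also holds for all games on $\Gamma[M]$, for every $M\ge1$, where $n$ and $d$ still denote the parameters of $\Gamma$.

For example, take $M=N^a$ and $dk=N^{o(1)}$, with $a$ and $m$ fixed. The graph has $N'=N^{a+1}$ vertices per side, degree at least $(N')^{a/(a+1)}$, and $n'\le n^{2a+1}$ edges. The bound becomes $|H|\ge(n')^{(m+1)/(2a+1)-o(1)}$, whose exponent is unbounded in $m$.

Our next result contains the theorem of [MRY]. It removes the factor $\log^2\Phi$, the restriction $\Phi=O(n^{0.49})$, and the lower bound in condition 2.

**Theorem 4.** Let $G$ be a $(\delta,\varepsilon)$-fortified, $d$-regular game on $N+N$ vertices with $v<1-8\varepsilon$. Suppose its graph becomes simple after deleting at most $\varepsilon n$ edges. Suppose also that all $S\subseteq X$ and $T\subseteq Y$ of size at least $\delta N$ span at most $(1+\varepsilon)d|S||T|/N$ edges. Then every weakly $(v,\varepsilon)$-robust repetition has $z>1/(8\delta)$.

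Finally, excluding all polynomial blowups requires a hypothesis other than fortification and expansion.

**Theorem 5.** For every $\varepsilon\in(0,1)$ and finite $\Sigma$ there are $\beta,c>0$ such that the following holds for all large $k$ and all $N\ge2^{ck}$. There is a set $H$ of $k$-tuples of edges of $K_{N,N}$, with uniform marginals and blowup at most $2^{ck}n$, that is $(\gamma(\cdot),\varepsilon)$-robust for every free game over $\Sigma$, where $\gamma(j)=2^{j-\beta k}$.

**Idea of the main proof.** Each coordinate of an embedding maps most edges of $\Gamma$ to edges. We show that such a map sends nearly every relevant vertex either to itself or into a small set. If $H$ is small, each of Bob's questions has at most $m$ coordinates that confine every other coordinate to a short list. Bob deliberately loses unless the entries in these coordinates lie in a set $S$ of density about $p$. This costs a factor $p^m$ in winning probability. When a vertex $y\notin S$ is embedded, none of these entries can equal $y$, so they all lie in small sets. Only a few such $y$ can then be embedded.

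## 3. Rigidity of random matchings

Let $V=X\cup Y$, and let $R$ be the set of random edges, each coloured by its matching. All maps between subsets of $V$ are assumed to respect the two sides. A map $h$ *preserves* an edge $uu'$ if $h(u)$ and $h(u')$ are adjacent in $\Gamma$.

The next lemma is related to the robust asymmetry of random graphs [KSV], but it allows non-injective maps.

**Lemma 6.** With probability $1-O(N^{-1/7})$, both of the following hold.

- **(R1)** For distinct $u,w$ on the same side, at most 3 edges of $R$ at $u$ end at a $\Gamma$-neighbour of $w$.
- **(R2)** Let $U\subseteq V$, and let $h:U\to V$ have no fixed point and no fibre larger than $N/d^4$. Then $h$ preserves at most $180|U|$ edges of $R$ inside $U$.

*Proof.* For (R1), reveal the random edges at $w$. Independently in each colour, the partner of $u$ is a neighbour of $w$ with probability at most $d/(N-1)$. The total failure probability is at most
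$$2N^2d^4\bigl(d/(N-1)\bigr)^4=O(d^8/N^2).$$

We prove (R2) in three steps.

*Step 1: reduction to a witness.* Call $(U,h)$ *admissible* if $U\ne\emptyset$, $h(U)\cap U=\emptyset$, $|h(U)|\le N/2$, and all fibres have size at most $N/d^4$. Call it a *witness* if, in addition, each $u\in U$ can be assigned three preserved $R$-edges from $u$ to $U$, with all $3|U|$ edges distinct.

Suppose $(U,h)$ violates (R2). Form a set $T$ by choosing $\lfloor N/4\rfloor$ random vertices from each side, independently for the two sides. Put
$$U'=\{u\in U\setminus T: h(u)\in T\}.$$
Since $h(u)\ne u$, each $u\in U$ lies in $U'$ with probability
$$\frac{\lfloor N/4\rfloor}{N}\cdot\frac{N-\lfloor N/4\rfloor}{N-1}\ge\frac16.$$
These events are independent for two vertices on opposite sides. Hence, for some $T$, more than $180|U|/36\ge5|U'|$ preserved $R$-edges lie inside $U'$.

Repeatedly delete vertices that meet at most five of the remaining such edges. A nonempty multigraph of minimum degree at least 6 remains. Every multigraph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. In this orientation each vertex has at least three outgoing edges, so we obtain a witness.

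*Step 2: the probability of one witness.* Fix an admissible pair $(U,h)$ and put $a_w=|h^{-1}(w)|$. Reveal all random edges meeting $h(U)$. This determines, for each $w\in h(U)$, the number
$$b_w=\sum_{w'\text{ adjacent to }w}a_{w'}.$$
Since $\Gamma$ has degree $d$, we have $\sum_{w\in h(U)}b_w\le d|U|$.

No random edge inside $U$ has been revealed. The unrevealed parts of the colours are independent, and each is a uniform perfect matching on some number $N_c\ge N/2$ of vertices per side. We have $N_c(N_c-1)\cdots(N_c-j+1)\ge(N_c/e)^j$ for $j\le N_c$. So any $j$ distinct coloured pairs inside $U$ are all present with conditional probability at most $(2e/N)^j$.

At a vertex $u$, at most $d\,b_{h(u)}$ coloured pairs could be preserved edges. The conditional probability that $(U,h)$ is a witness is therefore at most
$$\prod_{u\in U}\bigl(2ed\,b_{h(u)}/N\bigr)^3.$$
Now
$$\sum_{u\in U}\frac{b_{h(u)}}{a_{h(u)}}=\sum_{w\in h(U)}b_w\le d|U|.$$
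By the AM–GM inequality, $\prod_u b_{h(u)}\le\prod_u(d\,a_{h(u)})$. Thus, whatever was revealed, the probability is at most
$$\prod_{w\in h(U)}\bigl(2ed^2a_w/N\bigr)^{3a_w}.$$

*Step 3: the union bound.* The pair $(U,h)$ is determined by the fibres $h^{-1}(w)$, $w\in V$, which are not all empty. So a witness exists with probability at most $(1+\sigma)^{2N}-1$, where
$$\sigma=\sum_{1\le j\le N/d^4}\binom Nj\left(\frac{2ed^2j}{N}\right)^{3j}
\le\sum_{1\le j\le N/d^4}\left(\frac{8e^4d^6j^2}{N^2}\right)^j.$$
Each base in the last sum is at most $8e^4/d^2\le1/2$. Hence
$$\sigma\le\frac{8e^4d^6}{N^2}\sum_{j\ge1}j^22^{1-j}=O(d^6/N^2).$$
The failure probability is $O(d^6/N)=O(N^{-1/7})$. ∎

In Sections 4 and 5 we assume (R1) and (R2).

## 4. Edge-preserving maps fix or collapse

**Lemma 7.** Let $k\ge1$, and let $F_0\subseteq R$ have at least $\kappa n/2$ edges. Suppose that $h_1,\dots,h_k:V\to V$ each preserve every edge of $F_0$. Then there are $F\subseteq F_0$ and $Z_1,\dots,Z_k\subseteq V$ with
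$$|F|\ge\kappa n/8,\qquad |Z_j|\le k^2d^6,$$
such that $h_j(u)\in\{u\}\cup Z_j$ for every $j$ and every endpoint $u$ of an edge of $F$.

*Proof.* Put $\Delta=\kappa d/8$. Repeatedly delete vertices that meet fewer than $\Delta$ remaining edges of $F_0$. This removes at most $2N\Delta=\kappa n/4$ edges. We obtain a graph $(V_1,F_1)$ with minimum degree at least $\Delta$ and $|F_1|\ge\kappa n/4$.

Fix $j$ and write $h=h_j$. Let $B_0$ be the set of vertices with more than $N/d^4$ preimages, so $|B_0|\le2d^4$. Let $B_\ell$ be the set of vertices within $\Gamma$-distance $\ell$ of $B_0$, so $|B_\ell|\le4d^{4+\ell}$. Define the decreasing sequence of sets
$$U_\ell=\{u\in V_1: h(u)\notin\{u\}\cup B_\ell\}.$$
Property (R2) applies to the restriction of $h$ to $U_\ell$. So $U_\ell$ spans at most $180|U_\ell|$ edges of $F_1$.

Let $u\in U_{\ell+1}$ and $uu'\in F_1$. Since $h(u')$ is adjacent to $h(u)\notin B_{\ell+1}$, we have $h(u')\notin B_\ell$. Thus either $u'\in U_\ell$ or $h(u')=u'$. In the second case $u'$ is a neighbour of $h(u)\ne u$, and by (R1) this happens for at most three edges at $u$. Summing over $u$ gives
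$$(\Delta-3)|U_{\ell+1}|\le360|U_\ell|.$$
For $d\ge d_0$ we have $\Delta-3\ge360\sqrt d$. Hence $|U_\ell|\le2Nd^{-\ell/2}$.

Take the least $\ell$ with $d^\ell\ge(16k/\kappa)^2=256k^2\sqrt d$, and set $Z_j=B_\ell$. Then
$$|U_\ell|\le\frac{\kappa N}{8k},\qquad |Z_j|\le1024k^2d^{11/2}\le k^2d^6.$$
For each $j$, delete from $F_1$ the edges meeting the corresponding set $U_\ell$. This removes at most $\kappa n/8$ edges in total. Let $F$ consist of the remaining edges. ∎

## 5. Proof of the main theorem

We first show that, in a small set of tuples, a few entries of each tuple restrict all its other entries. The proof is a standard greedy argument, in the spirit of the fixing of a few rounds in [FK].

**Lemma 8.** Let $L>1$ and let $\Omega\subseteq Y^k$ satisfy $|\Omega|<L^{m+1}$. There are lists $\Lambda(i,I,a)\subseteq Y$ of size at most $L$, indexed by $i\in[k]$, $I\subseteq[k]$ and $a\in Y^I$, with the following property. Every $\bar y\in\Omega$ has a set $I(\bar y)$ of at most $m$ coordinates such that
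$$\bar y_i\in\Lambda\bigl(i,I(\bar y),\bar y_{I(\bar y)}\bigr)\quad\text{for all }i\in[k].$$

*Proof.* Let $\Omega[I,a]$ be the set of tuples in $\Omega$ that equal $a$ on $I$. Let $\Lambda(i,I,a)$ consist of the values that occur in coordinate $i$ of more than $|\Omega[I,a]|/L$ of these tuples. It has at most $L$ elements.

Given $\bar y$, start with $I=\emptyset$. While some $i$ has $\bar y_i\notin\Lambda(i,I,\bar y_I)$, add $i$ to $I$. Each step shrinks $\Omega[I,\bar y_I]$ by a factor of at least $L$. This set always contains $\bar y$, so there are at most $m$ steps. ∎

**Proposition 9.** Let $m\ge1$ and $p=1-(\varepsilon+\kappa)/\rho>0$. Suppose that $L=N/(dk)^{7m}>1$ and that $\Omega\subseteq Y^k$ satisfies $|\Omega|<L^{m+1}$. Then there is a random set $B\subseteq\Omega$ with two properties.

1. Each $\bar y\in\Omega$ lies in $B$ with probability at least $p^m$.
2. For every outcome $B$, every $i$, and all $f:X\to X^k$ and $g:Y\to Y^k$ with $g_i=\mathrm{id}$, fewer than $(1-\varepsilon)n$ edges $(x,y)$ satisfy
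$$g(y)\in B\quad\text{and}\quad f_j(x)\text{ is adjacent to }g_j(y)\text{ for all }j.\tag{3}$$

*Proof.* Since $N>d^{7m}$, we have $m+1\le\kappa N/2$. Put $s=\lceil pN\rceil+m$. Then $s\le(p+\kappa/2)N\le N$. Choose a uniformly random $s$-element set $S\subseteq Y$. With $I(\bar y)$ as in Lemma 8, define
$$B=\{\bar y\in\Omega:\bar y_j\in S\text{ for all }j\in I(\bar y)\}.$$
Any $m$ or fewer given vertices all lie in $S$ with probability at least $((s-m)/N)^m\ge p^m$. This proves property 1.

Suppose that at least $(1-\varepsilon)n$ edges satisfy (3). The number of $R$-edges that avoid $S$ is
$$t(N-s)\ge\rho(1-p-\kappa/2)n\ge(\varepsilon+\kappa/2)n.$$
So at least $\kappa n/2$ of them satisfy (3). Apply Lemma 7 to these edges, where $h_j$ equals $f_j$ on $X$ and $g_j$ on $Y$. Let $Y^*$ be the set of $Y$-endpoints of the resulting set $F$. Then $|Y^*|\ge|F|/d\ge\kappa N/8$.

Take $y\in Y^*$ and put $I=I(g(y))$. For $j\in I$ we have $g_j(y)\in S$, whereas $y\notin S$. Thus $g_j(y)\ne y$, and Lemma 7 gives $g_j(y)\in Z_j$. Also,
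$$y=g_i(y)\in\Lambda\bigl(i,I,g(y)_I\bigr).$$
The number of pairs $(I,a)$ with $|I|\le m$ and $a\in\prod_{j\in I}Z_j$ is at most $(1+k^3d^6)^m$. Therefore
$$\frac{\kappa N}{8}\le|Y^*|\le(2k^3d^6)^mL=\left(\frac{2}{dk^4}\right)^mN\le\frac{2N}{d}.$$
This is false for $d\ge d_0$, which proves property 2. ∎

**Proof of Theorem 1(a).** Put $L=N/(dk)^{7m}\ge n/(dk)^{8m}$. If $L\le1$, then (2) is trivial. Otherwise suppose $|H|<L^{m+1}$, and apply Proposition 9 to the set $\Omega$ of Bob's questions in $H$.

The provers play an optimal strategy for $G$ in coordinate 1, except that Bob gives a rejected answer when his question is not in $B$. By uniform marginals, the unmodified strategy wins coordinate 1 on a $v$ fraction of $H$. By property 1, the expectation of $\Pr[W_{\{1\}}]$ over $B$ is at least $vp^m\ge\gamma$.

Fix $B$ with $\Pr[W_{\{1\}}]\ge\gamma$. Weak robustness gives an $\varepsilon$-embedding into $W_{\{1\}}$. Every member of $W_{\{1\}}$ is a tuple of edges in which Bob's question lies in $B$. So every good edge satisfies (3), contradicting property 2. ∎

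**Proof of Corollary 3.** Repeat the last proof, letting $\Omega\subseteq Y^k$ consist of the projections of Bob's questions. Bob gives a rejected answer when the projection of his question is not in $B$. We obtain an embedding for the game on $\Gamma[M]$.

Choose one copy of each vertex of $\Gamma$, independently and uniformly. Each edge of $\Gamma$ then lifts to a uniformly random edge above it. So for some choice, at least $(1-\varepsilon)n$ of the lifted edges are good. Restrict the embedding to the chosen copies and project its values to $X^k$ and $Y^k$. The resulting maps contradict property 2. ∎

**Proof of Theorem 1(b).** Here $R=E$. The expected number of edges that have a parallel copy is at most $d^2$. By Markov's inequality, there are at most $N$ of them with probability at least $1-d^2/N$. Assume this holds.

Optimal play in coordinate 1 is a strategy $\psi$ with $\Pr[W_{\{1\}}]=v\ge\gamma$. So there is an embedding $(f,g)$. Let $h$ equal $f_1$ on $X$ and $g_1$ on $Y$.

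A good edge that has no parallel copy, and whose endpoints are both fixed by $h$, is won by the optimal strategy for $G$. Hence the number of good edges with an endpoint moved by $h$ is at least
$$(1-\varepsilon-v)n-N\ge\kappa n-N\ge\kappa n/2.$$
Apply Lemma 7 to these edges and the single map $h$. We obtain a set $Z$ of at most $d^6$ vertices, and at least $\kappa n/8$ good edges with an endpoint mapped into $Z$.

At least $\kappa n/8-N\ge\kappa n/16$ of these edges have no parallel copy. Since $f_i$ and $g_i$ are identity maps, they give distinct members of $H$. The first edge of each such member meets $Z$. By uniform marginals, $H$ has at most $zd|Z|\le zd^7$ members of this kind. Thus $z\ge\kappa n/(16d^7)\ge n/d^8$. ∎

**Proof of Corollary 2.** For part 1, take $m=c+1$ in (2). For part 2, let $x$ be the minimum in the statement. If $x<1$, use $|H|\ge n$. Otherwise take $m=\lfloor x\rfloor$. Then $\gamma\le vp^m$ and $(dk)^{8m}\le\sqrt n$, so $|H|\ge n^{(m+1)/2}\ge n^{x/2}$. ∎

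## 6. Proof of Theorem 4

As in [MRY], we extract well-satisfied rectangles from the embedding. We replace their dyadic decomposition by a balanced partition.

Suppose $\delta\le1/(8z)$. Optimal play in coordinate 1 gives a strategy $\psi$ and an $\varepsilon$-embedding $(f,g)$ into $W_{\{1\}}$. Fix a simple subgraph with at least $(1-\varepsilon)n$ edges, and let $F$ be its set of good edges. Then $|E\setminus F|\le2\varepsilon n$, and distinct edges of $F$ give distinct members of $H$.

By uniform marginals, each fibre $P$ of $f_1$ meets at most $zd$ edges of $F$. If $|P|>2z$, this is less than half of the $d|P|$ edges meeting $P$. So the union of these large fibres has at most $4\varepsilon N\le N/2$ vertices and meets at most $2\varepsilon n$ edges of $F$. Let $X'$ be its complement, and define $Y'$ in the same way from $g_1$. At least $(1-6\varepsilon)n$ edges of $F$ join $X'$ to $Y'$.

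List $X'$ so that each fibre is consecutive, and partition the list by position modulo $2z$. The map $f_1$ is injective on each class. Each nonempty class has size at least
$$\max\{1,\lfloor|X'|/(2z)\rfloor\}\ge\frac{|X'|}{4z}\ge\frac{N}{8z}\ge\delta N.$$
Partition $Y'$ in the same way.

Fix nonempty classes $S\subseteq X'$ and $T\subseteq Y'$. For $x\in S$, give the question $f_1(x)$ the answer $\psi(f(x))_1$. For $y\in T$, give $g_1(y)$ the answer $\psi(g(y))_1$. By injectivity, this is a strategy on $f_1(S)\times g_1(T)$. Distinct $F$-edges between $S$ and $T$ give distinct edges won by this strategy. By fortification and the bound on edge counts, there are at most
$$(v+\varepsilon)(1+\varepsilon)\,d|S||T|/N$$
such edges. Summing over all pairs of classes gives
$$1-6\varepsilon\le(v+\varepsilon)(1+\varepsilon)\le v+2\varepsilon,$$
which contradicts $v<1-8\varepsilon$. ∎

## 7. Proof of Theorem 5

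We use the following standard fact; see [HLW].

> For every $M$ and every $0<\lambda\le1/2$, there is a list of at most $\lambda^{-O(1)}$ permutations of an $M$-element set whose average permutation matrix $A$ satisfies $\|A-J\|\le\lambda$. Here $J$ is the matrix with all entries $1/M$.

To obtain it, take a power of a constant-degree expander on $M$ vertices and decompose its adjacency matrix into permutation matrices. Using samplers to generate the questions of a repeated free game is an idea of Shaltiel [S].

### The construction

Identify $X$ and $Y$ with $\mathbb Z_N$, and put
$$\ell=k-4,\qquad \eta=\frac{\varepsilon}{100},\qquad \alpha=2^{-\eta k},\qquad \beta=\frac{\eta}{4+4\log|\Sigma|}.$$
Choose permutations $P_1,\dots,P_q$ of $\mathbb Z_N$ as above with $\lambda=\varepsilon/4$. For $u\in\mathbb Z_N$ and $\omega\in[q]^\ell$, define the walk $u_j=P_{\omega_j}\cdots P_{\omega_1}(u)$.

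**Claim.** If a set of pairs $(u,\omega)$ has density at least $\alpha/2$, then fewer than $\ell/16$ indices $j$ have the property that $u_j$ takes fewer than $(1-\varepsilon/2)N$ values on the set.

*Proof.* This is the usual expander-walk estimate. Let $D$ be the set of such indices, and assume it is nonempty. For $j\in D$, let $\Pi_j$ be the coordinate projection onto the values taken by $u_j$. For $j<j'$ in $D$,
$$\|\Pi_{j'}A^{j'-j}\Pi_j\|\le\|\Pi_{j'}J\Pi_j\|+\varepsilon/4\le1-\varepsilon/4.$$
Multiplying over consecutive elements of $D$ gives $\alpha/2\le(1-\varepsilon/4)^{|D|-1}$. Hence $|D|\le1+4(\eta k+1)/\varepsilon<\ell/16$ for large $k$. ∎

Apply the fact again with $\lambda=2^{-k-1}$ and a sufficiently large $M=2^{O(k)}$. The union of the graphs of the permutations is a relation $Q\subseteq[M]^2$ with $|Q|\le4^{-k}M^2$. By the spectral bound, $Q$ meets $S\times S'$ whenever $S$ and $S'$ both have density at least $2^{-k}$.

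A *tag* is a triple $\tau=(F,\omega,r)$ with $F\subseteq[\ell]$, $\omega\in[q]^\ell$ and $r\in[M]$. The number $T$ of tags is $2^{O_\varepsilon(k)}$. Choose $c$ so that $T^2\le2^{ck}\le N$, and identify the tags with distinct elements of $\mathbb Z_N$.

Given $w,w',u,u'\in\mathbb Z_N$ and tags $\tau=(F,\omega,r)$ and $\tau'=(F',\omega',r')$, define two questions as follows. Here $u'_j$ is the walk given by $(u',\omega')$.

| Question | Coordinate $j\le\ell$ | Last four coordinates |
|---|---|---|
| Alice's $\bar x(w,u,\tau)$ | $u_j$ if $j\in F$, otherwise $w$ | $u,\ u+\tau,\ w,\ w$ |
| Bob's $\bar y(w',u',\tau')$ | $w'$ if $j\in F'$, otherwise $u'_j$ | $w',\ w',\ u',\ u'+\tau'$ |

The last four coordinates determine the parameters, so distinct parameters give distinct questions.

Let $H_0$ consist of all question pairs with $F=F'$. Let $H$ consist of $H_0$ together with all question pairs with $(r,r')\in Q$. For fixed tags, each coordinate is uniform on $\mathbb Z_N^2$, so $H$ has uniform marginals. Moreover,
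$$|H|\le N^4T^2\le2^{ck}n^2,\qquad |H_0|=2^{-\ell}N^4T^2,\qquad |H\setminus H_0|\le2^{-k}|H_0|.$$

### Robustness

Suppose $\Pr_H[W_C]\ge2^{|C|-\beta k}$. Then $|C|\le\beta k$, and
$$\Pr_{H_0}[W_C]\ge2^{-\beta k}-2^{-k}\ge2^{-\beta k-1}.$$
Fix $w$ and $w'$ so that this bound still holds conditionally on them.

Write $F^+=F\cup\{\ell+1,\ell+2\}$. By the pigeonhole principle there are $K\subseteq C$ and $a,b\in\Sigma^C$ for which the event

> $W_C$ holds, $C\cap F^+=K$, and the provers' answers on $C$ are $a$ and $b$

has conditional probability in $H_0$ at least
$$2^{-\beta k-1}(2|\Sigma|^2)^{-\beta k}=2^{-1-\eta k/2}\ge2\alpha.$$

Define two sets.

- $\mathcal A$ consists of the pairs $(u,\tau)$ for which $C\cap F^+=K$, Alice answers $a$ on $C$, and $(a_j,b_j)\in\pi_{(\bar x_j,w')}$ for all $j\in K$.
- $\mathcal B$ consists of the pairs $(u',\tau')$ for which $C\cap(F')^+=K$, Bob answers $b$ on $C$, and $(a_j,b_j)\in\pi_{(w,\bar y_j)}$ for all $j\in C\setminus K$.

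For any element of $\mathcal A\times\mathcal B$, Bob's question equals $w'$ on $K$ and Alice's equals $w$ on $C\setminus K$. So its question pair lies in $W_C$ whenever it lies in $H$. Conversely, the event above implies membership in $\mathcal A\times\mathcal B$.

Let $\mu_F$ and $\nu_F$ be the densities of $\mathcal A$ and $\mathcal B$ among the pairs whose tag has first component $F$. We have shown that $\mathbb E_F[\mu_F\nu_F]\ge2\alpha$. So at least an $\alpha$ fraction of the sets $F$ satisfy $\mu_F\nu_F\ge\alpha$.

By Hoeffding's inequality, a Hamming ball of radius $\ell/4$ has density at most $e^{-\ell/8}<\alpha$. Two of these sets therefore differ in more than $\ell/4$ places. Name them $F$ and $F'$ so that $|F\setminus F'|>\ell/8$. They agree on $C$, so $F\setminus F'$ is disjoint from $C$.

Since $\mu_F\ge\alpha$, at least an $\alpha/2\ge2^{-k}$ fraction of the values $r$ are such that
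$$\mathcal A_{F,r}=\{(u,\omega):(u,(F,\omega,r))\in\mathcal A\}$$
has density at least $\alpha/2$. The same is true of the analogous sets $\mathcal B_{F',r'}$. By the choice of $Q$, we can take such values with $(r,r')\in Q$. Every question pair arising from $\mathcal A_{F,r}\times\mathcal B_{F',r'}$ then lies in $H$, and hence in $W_C$.

Apply the Claim to both sets. There is an $i\in F\setminus F'$ such that $u_i$ takes at least $(1-\varepsilon/2)N$ values on $\mathcal A_{F,r}$, and $u'_i$ takes at least that many values on $\mathcal B_{F',r'}$. In this coordinate $\bar x_i=u_i$ and $\bar y_i=u'_i$.

Let $f(x)$ be a question from $\mathcal A_{F,r}$ with $i$th entry $x$ if one exists, and otherwise any tuple with $i$th entry $x$. Define $g$ in the same way from $\mathcal B_{F',r'}$. The fraction of good edges is at least $(1-\varepsilon/2)^2\ge1-\varepsilon$. ∎

## 8. Scope

Like the theorem of [MRY], our lower bounds limit a proof technique. They do not bound the value of a derandomized repetition.

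For random graphs, our bound on the exponent of $|H|$ stops growing at order $\log n/\log(dk)$. Theorem 5 shows that the optimal exponent stays bounded on complete bipartite graphs. Whether it stays bounded on random graphs of degree $N^a$, for a fixed $0<a<1$, remains open.
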